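\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\Pro}{\noindent{\em Proof. }}
\newcommand{\Rem}{\noindent{\em Remark. }}
\newcommand{\m}{{\bf m}}
\newcommand{\B}{{\bf b}}
\newcommand{\ia}{{\bf a}}
\newcommand{\ir}{{\bf r}}
\newcommand{\is}{{\bf s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Absolute parallelisms as sections in isometry groups of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regarding an absolute parallelism as the tangent space of a section in an isometry group, we classify the absolute parallelisms consistent with a pseudo-Riemannian metric, with no assumption on signature or curvature. The complete simply connected ones are the Moufang loops with a bi-invariant metric, and they correspond bijectively to the quadratic Malcev algebras. For compact manifolds, and for metrics of index at most two, the only factors are Lie groups and $7$-spheres. In index three we determine all further factors. They include a new family whose smallest members have signature $(7,3)$.
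\end{abstract}

\section{Introduction}

An absolute parallelism on a connected manifold $M$ is a vector space $\m$ of vector fields which is mapped isomorphically onto every tangent space by evaluation. It is {\em consistent} with a pseudo-Riemannian metric $g$ if the functions $g(X,Y)$, $X,Y\in\m$, are constant and the integral curves of the fields in $\m$ are geodesics. Equivalently, $\m$ consists of the parallel fields of a metric connection with trivial holonomy and totally skew torsion.

Cartan and Schouten \cite{cs} found that for definite metrics everything is built from Lie groups and the sphere $S^7$. Wolf \cite{wolf} gave a complete proof and extended it to indefinite metrics whose curvature is of reductive type. There the split and the complex form of $S^7$ appear as well. Cahen and Parker \cite{cp} removed the reductivity assumption for Lorentz metrics. To our knowledge the problem has remained open in the other signatures.

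We solve it using the description of Bol loops as sections in Lie groups \cite{ms}, \cite{ns}, in the form applied by Figula \cite{figula}. The tangent space of such a section is a Lie triple system which complements every conjugate of the stabilizer. A consistent parallelism turns out to be a subspace of just this kind in the Lie algebra of Killing fields. Calling $\min(p,q)$ the {\em index} of a metric of signature $(p,q)$, we can state our result.

\bigskip
\noindent
{\bf Main Theorem} {\it Let $\m$ be an absolute parallelism consistent with a geodesically complete pseudo-Riemannian metric on the connected manifold $M$.

a) One has $M=Q/\Gamma$, where $Q$ is a simply connected analytic Moufang loop whose left and right translations are isometries, and $\Gamma$ is a discrete subgroup of the nucleus of $Q$ acting by right translations. The fields in $\m$ are induced by the one-parameter groups of left translations. Every such quotient occurs. The isomorphism classes of simply connected triples $(M,g,\m)$ correspond bijectively to the isomorphism classes of real quadratic Malcev algebras.

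b) If $M$ is compact, or if the index is at most $2$, then $Q$ is a direct product of a Lie group with bi-invariant metric and of spheres $S^7$, each carrying a non-zero multiple of the round metric.

c) If the index is $3$, then $Q$ has at most one further factor. This is either the loop of split octonions of norm $1$ or, up to the sign of the metric, the loop belonging to one of the algebras $\B(W,c)$ of Section 6. These algebras are indecomposable, have dimension at least $10$, and are neither Lie algebras nor simple.

If $g$ is not complete, then $(M,g,\m)$ is still locally isomorphic to such a loop $Q$.}

\medskip
Part a) includes all Lie groups with a bi-invariant metric, for which one has an inductive description \cite{mr} rather than a list. An inductive description of quadratic Malcev algebras is given in \cite{ab}. Parts b) and c) show that the alternative of Cartan and Schouten survives for compact manifolds of every signature, and that in general it breaks down from index $3$ on.

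Several ingredients are known. The formulae (4) and (5) below and the local symmetry of $M$ go back to \cite{cs}, \cite{dn}, \cite{wolf}; see also \cite{af}. We derive them again because we need the identity that comes out of the calculation. The triple system of a Malcev algebra is due to Loos \cite{loos}, and the flat connections of a Moufang loop are studied in \cite{ms}. Arbitrary Malcev algebras were integrated to global loops by Kerdman \cite{kerdman}. Our construction in the quadratic case does not use his theorem.

In \cite{figula} the triple systems are taken from a list of simple groups and their involutions, and are then tested against the stabilizers. No such list exists in the non-reductive case, so we go in the opposite direction. We first read off an algebra from the position of $\m$ relative to the stabilizers. From this algebra we recover the symmetric space and a global section. Parts b) and c) then become questions about isotropic ideals and bounded orbits.

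\section{Some basic notions on parallelisms, loops and Malcev algebras}

We write $\nabla$ for the Levi-Civita connection and put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. An isomorphism of triples $(M,g,\m)$ is an isometry carrying one space of fields onto the other.

\begin{Lemma}
Let $\m$ be an absolute parallelism such that all functions $g(X,Y)$, $X,Y\in\m$, are constant. Then $\m$ is consistent with $g$ if and only if it consists of Killing fields. In this case $\nabla_XY=\frac12[X,Y]$, and $g([X,Y],Z)$ is alternating in $X,Y,Z\in\m$.
\end{Lemma}

\Pro The expression $g(\nabla_XY,Z)$ is skew in $Y,Z$. Consistency says that it is skew in $X,Y$, and the Killing equation says that it is skew in $X,Z$. Either condition makes it alternating. \qed

\medskip
Every geodesic is then an integral curve of a field in $\m$. Hence $g$ is complete precisely if these fields are complete. In particular $g$ is complete if $M$ is compact.

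\medskip
\noindent
{\bf 2.1} We use the following standard facts on pseudo-Riemannian symmetric spaces (cf. \cite{kn}, Chapters VI and XI, and \cite{oneill}, Chapters 7--9).

Let $R$ be an algebraic curvature tensor on a pseudo-euclidean space $V$ which is annihilated by all operators $R(x,y)$. Then there is a simply connected symmetric space with tangent space $V$ and curvature $R$ at a point $o$. It is complete and analytic. Its Killing fields $X$ correspond bijectively to the pairs $(X(o),(\nabla X)_o)$ consisting of a vector and a skew operator annihilating $R$.

A linear isometry between tangent spaces of locally symmetric spaces which respects the curvature is the differential of a unique germ of an isometry. This isometry is global if both spaces are complete and simply connected.

\medskip
\noindent
{\bf 2.2} In a loop we write $\lambda_x(y)=xy=\rho_y(x)$. A loop is a left Bol loop if its set of left translations is closed under $(r,s)\mapsto rsr$, and a right Bol loop if the same holds for its right translations. The Moufang loops are the loops with both properties. The nucleus of a Moufang loop consists of the elements $c$ with $(xy)c=x(yc)$ for all $x,y$; it is a group.

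\medskip
\noindent
{\bf 2.3} All algebras are real, finite-dimensional and anticommutative. We put
\[ \ell_x(y)=xy,\qquad J(x,y,z)=(xy)z+(yz)x+(zx)y=(\ell_{xy}-[\ell_x,\ell_y])z. \]
An algebra $\B$ is a {\em Malcev algebra} if $J(x,y,xz)=J(x,y,z)x$. For Malcev algebras the following is known.

\smallskip
(M1) The elements $J(x,y,z)$ span an ideal ${\bf j}$. It is zero if $\dim\B\le3$ (\cite{sagle}, \cite{kuzmin}).

(M2) There is a largest solvable ideal $\ir$. The algebra $\B/\ir$ is a direct sum of simple ideals, and $\ir$ has a complementary subalgebra. For $x\in\B\ir$ the operator $\ell_x$ is nilpotent. If $\B=\ir$, then the operators $\ell_x$ are simultaneously triangular over $\mathbb C$ (\cite{kuzmin}).

(M3) A simple Malcev algebra which is not a Lie algebra is the commutator algebra of the imaginary elements in the division octonions $\mathbb O$, in the split octonions or in the complex octonions (\cite{kuzmin}). We call these algebras compact, split and complex.

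(M4) The algebra $\mathfrak{sl}_2(\mathbb C)$ has exactly one irreducible Malcev module which is not a Lie module. It has dimension $2$, and the complement of $\mathfrak{sl}_2(\mathbb C)$ in the imaginary complex octonions is the sum of two copies of it (\cite{carlsson}).

\medskip
An algebra is {\em quadratic} if it is given with a non-degenerate symmetric form for which $\la xy,z\ra$ is alternating. Isomorphisms are required to respect the form. If $\ia$ is an ideal, then $\ia^\perp$ is an ideal and $\ia\,\ia^\perp=0$. So a non-degenerate ideal is an orthogonal direct summand. In a quadratic algebra
\[ \Phi(x,y,z,w)=\la J(x,y,z),w\ra=\la xy,zw\ra+\la yz,xw\ra+\la zx,yw\ra \]
is an alternating $4$-form, and
\begin{equation} A(x,y,z,w)=\la xy,zw\ra-\tfrac13\Phi(x,y,z,w) \end{equation}
is an algebraic curvature tensor. We recall that such a tensor is determined by its values on the quadruples $(x,y,x,y)$.

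\begin{Lemma}
In a quadratic algebra one has
\begin{equation} A(zx,y,x,y)+A(x,zy,x,y)=\Phi(x,y,z,xy). \end{equation}
The following are equivalent:

i) $\B$ is a Malcev algebra;

ii) $\Phi(x,y,z,xy)=0$ for all $x,y,z$;

iii) all operators $\ell_z$ annihilate $A$.

\noindent
If these conditions hold, then
\begin{equation} \Phi(x,xy,z,w)=\Phi(x,y,xz,w)=\Phi(x,y,z,xw). \end{equation}
\end{Lemma}

\Pro The left side of (2) equals
\[ \la (zx)y+(yz)x,\,xy\ra=\la J(x,y,z)-(xy)z,\,xy\ra, \]
and $\la (xy)z,xy\ra=0$. This gives (2), and with it the equivalence of ii) and iii). Putting $z=y$ in the Malcev identity we obtain ii).

Assume ii) and fix $x$. The form $f(y,z,w)=\Phi(x,xy,z,w)$ is skew in $z,w$ and vanishes for $y=z$. So it is alternating, and this is (3). The second equation in (3) reads $\la J(x,y,xz),w\ra=\la J(x,y,z)x,w\ra$, which is the Malcev identity. \qed

\section{The Malcev algebra of a parallelism}

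Let $\m$ be consistent with $g$. For $p\in M$ and $X,Y\in\m$ let $XY$ be the unique field in $\m$ which agrees with $[X,Y]$ at $p$. Thus $XY$ is the projection of $[X,Y]$ to $\m$ along the Killing fields vanishing at $p$. By Lemma 1 this product and the form $\la X,Y\ra=g(X,Y)$ turn $\m$ into a quadratic algebra $\B_p$. We regard $XY$, $J$, $\Phi$ and $A$ as functions of $p$.

\begin{Theo}
Each $\B_p$ is a Malcev algebra. The tensor $A$ on $\m$ does not depend on $p$, the space $\m$ is a Lie triple system, and $M$ is locally symmetric. For $X,Y,Z,W\in\m$ one has
\begin{equation} Z\la XY,W\ra=\tfrac13\Phi(X,Y,Z,W), \end{equation}
\begin{equation} g([[X,Y],Z],W)=A(X,Y,Z,W),\qquad R(X,Y)Z=-\tfrac14[[X,Y],Z]. \end{equation}
\end{Theo}

\Pro Put $C(X,Y,Z,W)=g([[X,Y],Z],W)$. Since $[X,Y]$ is a Killing field and $g(Z,W)$ is constant, $C$ is skew in $Z,W$. Since $Z$ is a Killing field,
\[ Z\la XY,W\ra=-C(X,Y,Z,W)+\la XY,ZW\ra . \]
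The left side is alternating in $X,Y,W$ and the right side is skew in $Z,W$. So both sides are alternating in all four arguments. We sum over the cyclic permutations of $X,Y,Z$. The terms $C$ cancel by the Jacobi identity, and we get (4). Substituting (4) back gives $C=A$. In other words, at $p$ we have
\[ [[X,Y],Z]=(XY)Z-\tfrac13J(X,Y,Z). \]

At the point $p$, Lemma 1 yields $\nabla_{[X,Y]}Z=\frac12(XY)Z$ and
\[ \nabla_X\nabla_YZ=\tfrac12[X,[Y,Z]]+\tfrac12\nabla_{[Y,Z]}X=\tfrac12[X,[Y,Z]]+\tfrac14(YZ)X. \]
Therefore
\[ R(X,Y)Z=\tfrac12[[X,Y],Z]+\tfrac14J(X,Y,Z)-\tfrac34(XY)Z=-\tfrac14[[X,Y],Z], \]
and (5) is proved.

Now we differentiate the function $q=A(X,Y,X,Y)=\la XY,XY\ra$ along $Z$ in two ways. From (4) we get
\[ Zq=\tfrac23\Phi(X,Y,Z,XY). \]
On the other hand, $A$ is a multiple of the curvature tensor by (5), so its Lie derivative along the Killing field $Z$ vanishes. Together with (2) this gives
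\[ Zq=2A(ZX,Y,X,Y)+2A(X,ZY,X,Y)=2\Phi(X,Y,Z,XY). \]
Hence $\Phi(X,Y,Z,XY)=0$ and $Zq=0$.

By Lemma 2 the first equation says that $\B_p$ is a Malcev algebra. The second says that $A$ is constant. So $[[X,Y],Z]$ has constant scalar products with the fields of $\m$, and hence lies in $\m$. Finally, $\nabla_Z$ acts on $\m$ as $\frac12\ell_Z$, and this operator annihilates the constant tensor $A$. Thus $\nabla R=0$. \qed

\begin{Lemma}
All algebras $\B_p$, $p\in M$, are isomorphic. Let $p(t)$ be an integral curve of $Z\in\m$, and let $\omega_t(X,Y,W)$ be the value of $\la XY,W\ra$ at $p(t)$. Then
\begin{equation} \frac{d}{dt}\,\omega_t(X,Y,W)=\tfrac13\Phi(Z,e^{t\ell_Z}X,Y,W), \end{equation}
where $\Phi$ and $\ell_Z$ are taken at $p(0)$.
\end{Lemma}

\Pro Putting $X=Z$ in (4) we see that $\ell=\ell_Z$ is constant along the curve. By the definition of $\Phi$, equation (4) becomes
\[ 3\,\dot\omega_t(X,Y,W)=\omega_t(\ell X,Y,W)+\omega_t(X,\ell Y,W)+\omega_t(X,Y,\ell W). \]
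So $\omega_t(X,Y,W)=\omega_0(EX,EY,EW)$ with the orthogonal map $E=e^{t\ell/3}$. Hence $E$ is an isomorphism from $\B_{p(t)}$ onto $\B_{p(0)}$. Any two points can be joined by a broken integral curve, and the first assertion follows.

Since $EZ=Z$, the right side of (4) at $p(t)$ is $\frac13\Phi(Z,EX,EY,EW)$. By (3) all three factors $E$ may be moved into the second argument. \qed

\section{Moufang loops as sections in isometry groups}

We now go back from the algebra to the manifold.

\begin{Theo}
For every quadratic Malcev algebra $\B$ there is a simply connected symmetric space $Q(\B)$ with a point $o$ and a consistent absolute parallelism such that $\B_o=\B$. Every triple $(M,g,\m)$ with $\B_p\cong\B$ is locally isomorphic to $Q(\B)$. It is isomorphic to $Q(\B)$ if it is complete and simply connected.
\end{Theo}

\Pro Define $R$ by $\la R(x,y)z,w\ra=-\frac14A(x,y,z,w)$. Then
\[ R(x,y)=-\tfrac16\ell_{xy}-\tfrac1{12}[\ell_x,\ell_y]. \]
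By Lemma 2 all $\ell_x$, and therefore all $R(x,y)$, annihilate $R$. Let $Q=Q(\B)$ be the symmetric space given by {\bf 2.1}. For $v\in\B$ there is a unique Killing field $X_v$ with
\[ X_v(o)=v,\qquad \nabla_wX_v=\tfrac12\,wv\quad (w\in T_oQ=\B). \]

Along the geodesic $\gamma(t)=\exp_o(tw)$ we identify the tangent spaces by parallel transport. Since $R(y,w)w=-\frac14\ell_w^2y$, the Jacobi equation reads $\ddot y=\frac14\ell_w^2y$. The Killing field $X_v$ restricts to a Jacobi field, and its initial values give
\begin{equation} X_v(\gamma(t))=e^{t\ell_w/2}\,v . \end{equation}
The operator $\ell_w$ is skew. Hence $g(X_u,X_v)=\la u,v\ra$ near $o$, and by analyticity on all of $Q$. So the fields $X_v$ form an absolute parallelism, which is consistent by Lemma 1. Its algebra at $o$ is $\B$, because $[X_u,X_v](o)=\frac12uv-\frac12vu=uv$.

Let now $(M,g,\m)$ be given with $\B_p\cong\B$. By Theorem 3 the space $M$ is locally symmetric, and the isomorphism, viewed as a map $T_pM\to T_oQ$, respects the curvature. So it extends to a local isometry, which is global in the complete simply connected case. A Killing field is determined by its value and its covariant derivative at one point. By Lemma 1 the isometry therefore maps $\m$ onto $\{X_v\}$. In view of Lemma 4 the point $p$ was arbitrary. \qed

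\begin{Theo}
The space $Q=Q(\B)$ is an analytic Moufang loop with identity $o$. All its left and right translations are isometries, and the flow of each $X_v$ consists of left translations.
\end{Theo}

\Pro For $y\in Q$ the linear isometry $v\mapsto X_v(y)$ respects the curvature, since $A$ is constant. So it is the differential at $o$ of a unique isometry $\rho_y$ with $\rho_y(o)=y$. The map $y\mapsto\rho_y$ is an analytic section in the isometry group. We define
\[ x\cdot y=\rho_y(x),\qquad \lambda_x(y)=x\cdot y. \]
Clearly $o$ is an identity element.

For $x=\exp_o(v)$ we have $x\cdot y=\exp_y(X_v(y))$. The integral curves of $X_v$ are geodesics, so $\lambda_x$ is the time-one map of $X_v$. In particular $\lambda_x^*g=g$ for $x$ near $o$, and by analyticity for every $x$. A local isometry of a complete connected manifold is a covering map, and $Q$ is simply connected. So every $\lambda_x$ is bijective, and $Q$ is an analytic loop.

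The Campbell--Hausdorff series of $\exp X\exp Y\exp X$ contains only brackets of odd length. As $\m=\{X_v\}$ is a Lie triple system, this product lies in $\exp\m$ for small $X,Y\in\m$. Thus
\[ \lambda_x\lambda_y\lambda_x=\lambda_{x\cdot(y\cdot x)} \]
for $x,y$ near $o$. By analyticity this holds for all $x,y$, so $Q$ is a left Bol loop.

Let $s$ be the geodesic symmetry at $o$. The fields $X'_w=-s_*X_w$ form a second consistent parallelism $\m'$, and they satisfy $X'_w(o)=w$ and $\nabla_vX'_w=\frac12wv$. Let $\varphi_t$ be the flow of $X'_w$. Its orbits are geodesics. Hence $\varphi_t(o)=\gamma(t)=\exp_o(tw)$, and $d\varphi_t(v)$ is the Jacobi field along $\gamma$ with initial value $v$ and initial derivative $\frac12wv$. By (7) this field is $X_v(\gamma(t))$, so $\varphi_t=\rho_{\gamma(t)}$.

The space $\m'$ is a Lie triple system as well. The argument used for the left translations now shows that $Q$ is a right Bol loop. \qed

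\begin{Prop}
Part a) of the Main Theorem holds.
\end{Prop}

\Pro By Theorems 3, 5 and 6 the universal covering of $(M,g,\m)$ is a loop $Q=Q(\B)$. A deck transformation $\delta$ fixes every field $X_v$. So it has the same value and the same differential at $o$ as $\rho_c$, where $c=\delta(o)$, and therefore $\delta=\rho_c$. Moreover $\delta$ commutes with $\lambda_x$ for $x$ near $o$, hence for all $x$. This means that $c$ lies in the nucleus. The elements $c$ so obtained form a discrete subgroup $\Gamma$.

Conversely, let $Q$ be a connected analytic Moufang loop whose translations are isometries. The fields $y\mapsto d\rho_y(v)$, where $v$ is tangent at the identity, form an absolute parallelism with constant scalar products. They generate the left translations by the elements of one-parameter subgroups, so they are complete Killing fields. By Lemma 1 the parallelism is consistent.

The right translations by a discrete subgroup of the nucleus commute with all left translations. They act freely, and they act properly because the division in $Q$ is continuous. So metric and parallelism pass to the quotient.

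The bijection with the quadratic Malcev algebras follows from Lemma 4 and Theorem 5. \qed

\medskip
\Rem By the uniqueness in Theorem 5, orthogonal direct sums of algebras correspond to direct products of loops, and Lie algebras correspond to Lie groups. On the compact and on the split simple Malcev algebra an invariant form is unique up to a factor. The corresponding loops consist of the octonions, respectively the split octonions, of norm $1$. It remains to determine the algebras which occur in parts b) and c).

\section{Parallelisms on compact manifolds}

In a quadratic Malcev algebra $\B$ the subspace
\[ {\bf n}={\bf j}^\perp=\{x\in\B;\ \Phi(x,\cdot,\cdot,\cdot)=0\} \]
is an ideal by (M1), and it is a Lie algebra. The form $\Phi$ descends to $\overline\B=\B/{\bf n}$.

\begin{Prop}
If $M$ is compact, then $\B=\B_p$ is an orthogonal direct sum of a Lie algebra and of compact simple $7$-dimensional algebras.
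\end{Prop}

\Pro The functions $\omega_t$ of Lemma 4 are defined and bounded for all $t\in\mathbb R$. Suppose that $\ell_z^kx\in{\bf n}$ for some $k$. Then the right side of (6), formed with $z$ and $x$, is a polynomial in $t$ with a bounded primitive, so it is zero. Thus
\begin{equation} \ell_z^kx\in{\bf n}\quad\Longrightarrow\quad\Phi(z,x,\cdot,\cdot)=0 . \end{equation}
In particular, no element $z\neq0$ of $\overline\B$ has a nilpotent multiplication operator on $\overline\B$. By (M2) the radical of $\overline\B$ is then central, and so it is zero. Hence $\overline\B$ is a direct sum of simple ideals.

Assume that one of these ideals is a Lie algebra. A generic element $z\ne0$ of this ideal acts semi-simply on $\overline\B\otimes\mathbb C$, and its non-zero eigenvalues are simple. By (3), the form $\Phi(z,\cdot,\cdot,\cdot)$ vanishes on three eigenvectors unless they have the same eigenvalue. It vanishes on the one-dimensional eigenspaces because it is alternating. It vanishes on the kernel of $\ell_z$ by (8). Hence $z=0$ in $\overline\B$, which is a contradiction.

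The split and the complex algebra in (M3) contain an element $z\ne0$ of norm zero, and for such an element $\ell_z^3=0$. So all simple ideals of $\overline\B$ are compact and $7$-dimensional.

By (M1) each of them is spanned by its Jacobians. Therefore ${\bf j}+{\bf n}=\B$. Since ${\bf n}={\bf j}^\perp$, this sum is direct and ${\bf j}\cong\overline\B$. Finally, distinct simple ideals $\is,\is'$ are orthogonal, because $\la\is,\is'\ra=\la\is\is,\is'\ra=\la\is,\is\is'\ra=0$. \qed

\section{Parallelisms corresponding to metrics of small index}

First we describe the new algebras. Write $\mathbb O=\mathbb H\oplus\mathbb Hu$, and let $\is\cong\mathfrak{so}_3(\mathbb R)$ be the commutator algebra of the imaginary quaternions. The commutator makes $\mathbb Hu$ an irreducible Malcev module of $\is$ on which $\is$ acts by skew operators.

Let $W$ be a euclidean space on which $\is$ acts by skew operators $D_x$. We assume that $W$ is an orthogonal sum of $k\ge1$ copies of $\mathbb Hu$ and of any number of non-trivial irreducible Lie modules. For $c\in\mathbb R$ we put
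\[ \B(W,c)=\is\oplus W\oplus\is^* . \]
Here $\is$ is a subalgebra, which acts on $W$ by the operators $D_x$ and on $\is^*$ by the coadjoint representation. For $w,w'\in W$ the product $ww'\in\is^*$ is the linear form $x\mapsto\la D_xw,w'\ra$. The products of $\is^*$ with $W\oplus\is^*$ are zero. The form on $\B(W,c)$ is the sum of the scalar product of $W$, the dual pairing between $\is$ and $\is^*$, and $c$ times the Killing form of $\is$.

\begin{Lemma}
The algebra $\B(W,c)$ is an indecomposable quadratic Malcev algebra of signature $(\dim W+3,3)$. It is neither simple nor a Lie algebra.
\end{Lemma}

\Pro The invariance and the signature of the form are immediate from the definition. The multiplication does not depend on $c$ and makes sense for any summand of $W$. For a Lie module it gives a Lie algebra, namely a double extension in the sense of \cite{mr}. For $\mathbb Hu$ it gives the subalgebra
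\[ \is\oplus(\mathbb Hu)\,t\oplus\is\,t^2\quad\hbox{of}\quad{\rm Im}\,\mathbb O\otimes\mathbb R[t]/(t^3). \]
This is a Malcev algebra. It is not a Lie algebra, since $J(i,j,u)\neq0$ in ${\rm Im}\,\mathbb O$.

In the direct sum of the algebras belonging to $W_1$ and $W_2$, the pairs with equal $\is$-components form a subalgebra. Adding the two $\is^*$-components maps it homomorphically onto the algebra belonging to $W_1\oplus W_2$. So $\B(W,c)$ is always a Malcev algebra, and it contains the algebra belonging to $\mathbb Hu$.

Its radical is $W\oplus\is^*$, the quotient by the radical is simple, and the algebra equals its own square. In a direct decomposition one summand would be solvable and equal to its square, hence zero. \qed

\begin{Lemma}
A solvable quadratic Malcev algebra $\B$ of index at most $3$ is a Lie algebra.
\end{Lemma}

\Pro Let $\ia$ be maximal among the totally isotropic ideals. Let $D_x$ be the operator induced by $\ell_x$ on $V=\ia^\perp/\ia$. By maximality every invariant subspace of $V$ is non-degenerate, so $V$ is completely reducible. By (M2) the operators $D_x$ are then simultaneously diagonal over $\mathbb C$, and $D_{xy}=0$.

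It follows that $J(x,y,w)\in\ia$ for all $x,y\in\B$ and $w\in\ia^\perp$. So $\Phi$ vanishes whenever two arguments lie in $\ia^\perp$. If $\dim\ia\le2$, then $\ia^\perp$ has codimension at most $2$, and $\Phi=0$.

Let $\dim\ia=3$, so that $V$ is definite. Choose $e_1,e_2,e_3$ representing a basis of $\B/\ia^\perp$, and let $\det$ be the corresponding volume form on this quotient. By (M1) the element $v=J(e_1,e_2,e_3)$ lies in $\ia^\perp$. We have
\[ \Phi(x,y,z,w)=\det(x,y,z)\,\la v,w\ra\qquad(w\in\ia^\perp). \]
If $v\in\ia$, then $\Phi$ vanishes whenever one argument lies in $\ia^\perp$, and so $\Phi=0$.

Assume that $v\notin\ia$, so that $\la v,v\ra\ne0$. For $w\in\ia^\perp$ equation (3) gives
\[ \det(x,xy,z)\,\la v,w\ra=\det(x,y,z)\,\la v,xw\ra . \]
For $w=v$ the right side is zero. Hence, for $x,y$ independent modulo $\ia^\perp$, the product $xy$ is a multiple of $x$ and also a multiple of $y$ modulo $\ia^\perp$. This shows that $\B\B\subseteq\ia^\perp$.

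Now the left side vanishes for every $w\in\ia^\perp$, and we obtain $e_iv\in\ia$ for $i=1,2,3$. But then
\[ \la v,v\ra=\la e_1e_2,e_3v\ra+\la e_2e_3,e_1v\ra+\la e_3e_1,e_2v\ra=0, \]
which is a contradiction. \qed

\begin{Theo}
Let $\B$ be an indecomposable quadratic Malcev algebra of index at most $3$ which is not a Lie algebra. Then $\B$ is the compact or the split simple algebra of dimension $7$ or, up to the sign of the form, one of the algebras $\B(W,c)$.
\end{Theo}

\Pro Let $\ir$ be the radical and put $\ia=\ir\cap\ir^\perp$. The ideal $\ia^\perp$ contains $\ir$. So $\B/\ia^\perp$ is a direct sum of simple algebras, and its dimension equals $\dim\ia\le3$. Hence $\dim\ia$ is $0$ or $3$.

If $\ia=0$, then $\B$ is solvable or semi-simple. The first case is excluded by Lemma 10. In the second case the simple ideals are mutually orthogonal, so $\B$ is simple. An invariant form on the complex algebra in (M3) is the real part of a complex bilinear form and has index $7$. So $\B$ is compact or split.

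Let $\dim\ia=3$. With respect to the operators $\ell_x$ the ideal $\ir^\perp$ is dual to $\B/\ir$, so it is completely reducible. An ideal complementary to $\ia$ in $\ir^\perp$ is non-degenerate, and hence zero by indecomposability. Thus $\ir=\ia^\perp$.

By (M2) and (M1) the radical has a complement $\is$ which is a simple Lie algebra of dimension $3$. The form identifies $\ia$ with $\is^*$, and it restricts on $\is$ to a multiple of the Killing form. The subalgebra $\is\oplus\ia$ is non-degenerate of index $3$. Its orthogonal complement $W$ is therefore definite, and we may assume that it is positive definite. Moreover,
\[ \is W\subseteq W,\qquad \ir=W\oplus\ia,\qquad \ir\,\ia=0. \]
The algebra $\ir/\ia$ is solvable and has a definite invariant form. It is the direct sum of its square and its centre, so it is abelian. Hence $WW\subseteq\ia$, and by invariance the multiplication of $\B$ is the one described before Lemma 9.

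It remains to identify $\is$ and $W$. The module $W$ is an orthogonal sum of irreducible Malcev modules. A trivial summand would be a non-degenerate central ideal of $\B$, so none occurs. Since $\B$ is not a Lie algebra, some summand $W_0$ is not a Lie module.

By (M4) the complexification of $W_0$ is a sum of copies of the $2$-dimensional non-Lie module. If $x\in\is$ has the eigenvalues $0,\pm\mu$ on $\is$, then it has the eigenvalues $\pm\mu$ on this module, as one sees in the octonions. A skew operator on a definite space has no non-zero real eigenvalue. This excludes $\is\cong\mathfrak{sl}_2(\mathbb R)$.

So $\is\cong\mathfrak{so}_3(\mathbb R)$. The irreducible modules $W_0$ and $\mathbb Hu$ have the same complex constituent, and hence they are isomorphic. The invariant scalar product on $\mathbb Hu$ is unique up to a factor, so the isomorphism can be chosen isometric. \qed

\medskip
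Every quadratic Malcev algebra is an orthogonal sum of indecomposable ones. The split simple algebra and the algebras $\B(W,c)$ have index $3$. So none of them occurs as a summand in index at most $2$, and at most one such summand occurs in index $3$. Together with Proposition 8 and the Remark in Section 4 this proves parts b) and c) of the Main Theorem. Its last assertion is contained in Theorems 3, 5 and 6.

\end{document}
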